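\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newenvironment{pf}{\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A Direct Construction of the Ascending and Descending Sets
in Complex Stratified Morse Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.~Grinberg proved that a Morse function on a complex analytic
stratification has, near a point stratum, a gradient-like vector field
whose ascending and descending sets are cellular and meet each stratum
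in at most half its dimension. We give a simpler proof. The ascending
and descending links are written down in advance, as subanalytic unions
of line segments, and the cells come from triangulating them. All
other trajectories are pushed away from the critical point by a
sequence of isotopies. The proof needs no Morse theory on the complex
link and no stratified Morse lemma.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main Results}

This paper gives a new proof of the main theorem of \cite{Gr2}, with
the definitions used there. Those concerning control data are recalled
in Section 2.1.

Let $f$ be a smooth real function on a Whitney stratified manifold
$(X,\cS)$. A point $p$ is critical if it is critical for the
restriction of $f$ to its stratum. It is Morse if it is nondegenerate
for that restriction and $d_pf$ is \emph{generic}, that is, annihilates
no limit at $p$ of tangent spaces to other strata.

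\begin{defn}
A vector field $V$ on an open set $\cU\subset X$ is $\nabla f$-like if
it is weakly controlled for some system of control data on $(X,\cS)$,
vanishes at the critical points, and satisfies $Vf>0$ elsewhere. The
set $M^\pm_V(p)$ consists of the points whose trajectories in $\cU$
tend to $p$ as time tends to $\mp\infty$. A section
$L^\pm_{V,\epsilon}(p)=M^\pm_V(p)\cap\{f=f(p)+\epsilon\}$, with
$\pm\epsilon>0$, is a link if the trajectories identify it with all
sections nearer to $p$.
\end{defn}

\begin{defn}
A cellular subset of $\cU$ is a finite disjoint union
$A_0\cup\dots\cup A_N$ in which each cell $A_i$ is a locally closed
smooth submanifold of a stratum, diffeomorphic to an open ball, and
each $A_0\cup\dots\cup A_i$ is closed in $\cU$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.6]{Gr2}}]\label{main}
Let $\cS$ be a complex analytic Whitney stratification of a complex
manifold $X$. Let $p$ be a point stratum which is a Morse critical
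point of a smooth function $f:X\to\R$. Then on some neighborhood $\cU$
of $p$ there is a $\nabla f$-like vector field $V$ such that:

(i) the sets $M^\pm_V(p)$ are cellular subsets of $\cU$;

(ii) their cells are invariant under the flow of $V$;

(iii) the links are cellular subsets, whose cells are their
intersections with the cells of $M^\pm_V(p)$;

(iv) $\dim_\R M^\pm_V(p)\cap S\le\dim_\C S$ for all $S\in\cS$.
\end{thm}

The proof gives a little more. Our field is controlled on
$\cU\setminus\{p\}$, and the cells of each link are the open simplices
of a triangulation. We do not show that $M^\pm_V(p)$ are Whitney
stratified, as Goresky and MacPherson conjectured
\cite[Part II, \S6.6]{GM}.

As in \cite{Gr2}, a product construction extends the result to other
Morse points. The shrinking of $X$ below only affects where the control
data are defined.

\begin{thm}[{cf.\ \cite[Theorem 1.8]{Gr2}}]\label{general}
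With $(X,\cS)$ as above, let $p$ be a Morse critical point of $f$ on
any stratum $A$, and put $i={\rm index}_{f|_A}(p)-\dim_\C A$. After $X$
is replaced by a neighborhood of $p$, there are $\cU$ and a
$\nabla f$-like $V$ satisfying (i)--(iii) and
$\dim_\R M^\pm_V(p)\cap S\le\dim_\C S\mp i$ for all $S\in\cS$.
\end{thm}

\subsection{Earlier Work}

For algebraic stratifications and suitable linear $f$, Grinberg
\cite{Gr1} used a flag of projections to build a semialgebraic set of
the right dimension. For each neighborhood of this set, he found a
vector field with $M^\pm_V(p)$ inside that neighborhood. Cho and
Marelli \cite{CM} obtained the bounds (iv) for real parts of
holomorphic functions by adapting L\^e's construction of the vanishing
polyhedron (see \cite{LM}).

The proof in \cite{Gr2} is an induction on dimension, which applies
Theorem \ref{general} at the critical points of a distance function on
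the complex link. It needs a generic metric, an index estimate, and
existence, product and uniqueness theorems for $f$-adapted control data.

We return to the plan of \cite{Gr1}, in which the set is chosen before
the vector field, and make two changes. First, we prescribe the set on
a single level. There it has a one-line definition, and radial
contractions in the successive coordinates squeeze a polydisc into any
neighborhood of it. Second, we perform the inverse isotopies, for
smaller and smaller neighborhoods, on levels accumulating at $p$. One
vector field then serves for all the neighborhoods. The proof of
Theorem \ref{main} quotes only classical results: Mather's on tubes and
controlled flows, the stratification of a proper holomorphic map, and
the triangulation and dimension theory of subanalytic sets.

Several other ideas are borrowed. Iterated finite projections go back
at least to Zariski, and joining branch points to a center is a feature
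of L\^e's polyhedron. A quasi-distance equal to $|f|$ on a cone appears
in \cite[\S3]{Gr1}, as does a form of Lemma \ref{chart}. The speed
bound of Lemma \ref{TE}, and the splitting of $V$ into a drift and a
field along the levels, follow \cite[\S\S3, 4.4]{Gr2}. Lemma
\ref{select} is a variant of the continuous lifting theorem of Shiota
and du Plessis (see \cite{dP}).

\subsection{Contents of this Paper}

Section 2 contains two general lemmas on control data. Section 3
constructs the future links and contains all the complex geometry.
Section 4 constructs $V$.

\section{Technical Preliminaries}

We write $\tau_y$ for the tangent space at $y$ to the stratum through
$y$. A vector field is a collection of smooth vector fields on the
strata.

\subsection{Controlled Functions and Vector Fields}

A \emph{system of control data} assigns to each stratum $S$ a
neighborhood $U_S$, a projection $\Pi_S:U_S\to S$, and a quasi-distance
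$\rho_S:U_S\setminus S\to(0,\infty)$. Under some identification of
$U_S$ with a neighborhood of the zero section of a vector bundle,
$\Pi_S$ must be the bundle projection, and $\rho_S$ must be smooth and
positively homogeneous of degree one. The tube $U_S$ may meet another
stratum $R$ only if $S\subset\partial R$. In that case $(\Pi_S,\rho_S)$
must be a submersion on $U_S\cap R$, and
$(\Pi_S,\rho_S)\circ\Pi_R=(\Pi_S,\rho_S)$ on $U_S\cap U_R$.

A smooth map $h$ on an open set is \emph{controlled} if
$h\circ\Pi_S=h$ near each $S$. A vector field $V$ is \emph{controlled}
if, near each $S$, we have $(\Pi_S)_*V_y=V_{\Pi_S(y)}$ and
$V\rho_S=0$. It is \emph{weakly controlled} if the last condition is
relaxed to $|V\rho_S|<k_S\rho_S$ for a constant $k_S$. We use the
following standard facts without comment.

(a) The map $(\Pi_S,\rho_S)$ is controlled on $U_S\setminus S$. If a
function $h$ and a field $V$ are controlled, so are $hV$ and $Vh$. The
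levels of a controlled stratified submersion inherit control data.

(b) Controlled partitions of unity exist. Indeed, a bump function of
$\Pi_S$ times a cutoff function of $\rho_S$, equal to $1$ near $0$, is
a controlled bump function.

(c) A controlled field has a continuous local flow, smooth on each
stratum, and a trajectory continues as long as it stays in a compact
subset of the domain \cite[\S10]{Ma}. Near $S$ the flow commutes with
$\Pi_S$ and preserves $\rho_S$. Hence it carries controlled fields to
controlled fields.

\begin{lemma}\label{data}
Take a chart centered at a point stratum $p$, meeting only strata whose
closures contain $p$, and a ball $B$ around $p$ with compact closure in
the chart. Let $\rho$ be a positive function on the punctured chart,
homogeneous of degree one, which is a stratified submersion. Then
$(X,\cS)$ has control data with $U_{\{p\}}\supset B$ and
$\rho_{\{p\}}=\rho$.
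\end{lemma}

\begin{pf}
Mather's construction \cite[Proposition 7.1]{Ma} can be started from
this tube, as we now recall. It rests on \cite[Proposition 6.2]{Ma}: if
a smooth map $F$ is a submersion on a submanifold $R$, then a tubular
neighborhood of an open part of $R$ satisfying $F\circ\Pi=F$ extends to
one of $R$ with the same property, unchanged along a given closed
subset of $R$ within that part.

Take the strata $R$ in order of increasing dimension. Go through the
strata $S\subset\partial R$ in order of decreasing dimension, and
extend the tube of $R$ over $R\cap U_S$ using $F=(\Pi_S,\rho_S)$. The
part already built is compatible with $F$, because $F$ factors through
the maps used before it. Finally extend over the rest of $R$, and let
$\rho_R$ be the norm in the tube. The earlier tubes are shrunk finitely
often, and $U_{\{p\}}$ by as little as we please. The only property of
$\rho$ used is that it is a stratified submersion.
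\end{pf}

\subsection{Vector Fields Satisfying Inequalities}

\begin{lemma}\label{select}
Fix control data. Let $M\subset X$ be open, and let $C\subset TM$ be an
open set with convex fibers $C_y$. Let $F$ be a closed subset of $M$,
possibly empty, let $h$ be a controlled stratified submersion from a
neighborhood of $F$ to $\R^m$, and let $c\in\R^m$. Suppose that each
$C_y\cap\tau_y$ contains a vector $v$, with $dh(v)=c$ if $y\in F$. Then
there is a controlled field $V$ on $M$ with values in $C$ and with
$Vh=c$ on $F$.
\end{lemma}

\begin{pf}
We use induction on the largest codimension of a stratum meeting $M$.
By a controlled partition of unity, it suffices to work in a small
neighborhood $O$ of a point $y$ of a stratum $S$. If $y\notin F$ we
take $O$ disjoint from $F$. Choose bundle coordinates $(s,e)$ in which
$\Pi_S=s$ and $\rho_S$ is homogeneous in $e$. If $y\in F$, include the
components of $h$ among the $s_i$. Extend the given vector $v$ at $y$
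to a constant field on $S\cap O$. If $S$ is open, we are done.

Otherwise, let $y'=(s,e)\notin S$ tend to $y$. By Whitney's conditions
(a) and (b), $\tau_{y'}$ contains vectors $\partial/\partial s_i+o(1)$
and $(0,e/|e|)+o(1)$. On these vectors the differential of
$h'=(s,\rho_S)$ has matrix
$$\operatorname{diag}(1,\dots,1,\rho_S/|e|)+o(1),$$
since $d\rho_S$ is bounded and $\partial\rho_S/\partial s=O(|e|)$. The
last diagonal entry is bounded away from zero. So there are
$v'\in\tau_{y'}$ with $dh'(v')=(v,0)$ and $v'\to v$. They lie in $C$ if
$O$ is small. The induction hypothesis, applied with $h'$ on all of
$O\setminus S$, gives a controlled field there with values in $C$ and
$Vh'=(v,0)$. Together with $v$ on $S\cap O$, it is the required field
on $O$.
\end{pf}

\section{A Subanalytic Spine}

In this section $\cS$ is a complex analytic Whitney stratification of a
neighborhood of $0\in\C^n$, with $n\ge1$, and $\pi_k$ is the projection
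to the first $k$ coordinates.

\subsection{A Tower of Projections}

We use the following theorem \cite[Part I, \S1.7]{GM}. The source and
target of a proper holomorphic map of analytic sets have complex
analytic Whitney stratifications, compatible with finitely many given
analytic subsets, such that every stratum maps submersively to a
stratum.

\begin{lemma}\label{tower}
After a linear change of coordinates arbitrarily close to the identity,
there are complex analytic Whitney stratifications $\cS_k$ of
neighborhoods of $0\in\C^k$, for $1\le k\le n$, with $\cS_n=\cS$ and
with the following properties near $0$.

(i) The union $D_k$ of the non-open strata of $\cS_k$ meets the
$z_k$-axis at most in $0$.

(ii) For $k>1$ and $w\in\C^k$, we have
$\pi_{k-1}(\tau_w)\supset\tau_{\pi_{k-1}(w)}$.
\end{lemma}

\begin{pf}
Suppose $\cS_k$ has been constructed. Lines through $0$ whose germs do
not lie in $D_k$ are dense, so a small linear change of
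$z_1,\dots,z_k$ achieves (i). It does not disturb (i) or (ii) for
larger indices. If $k>1$, then by (i) the part of $D_k$ in a suitable
polydisc is proper over a neighborhood of $0\in\C^{k-1}$. Stratify this
map compatibly with $\cS_k$, and let $\cS_{k-1}$ be the stratification
of the target. This gives (ii) for $w\in D_k$. Elsewhere $\tau_w=\C^k$.
\end{pf}

By (ii), tangent vectors can be lifted one coordinate at a time, and
the new component is arbitrary at points outside $D_j$. Thus, for
$y\in\C^n$ near $0$:

\begin{quote}
(L) If $\pi_k(y)\notin D_k$, every vector in $\C^k$ lifts to a vector
$v\in\tau_y$ such that $v_j=-z_j(y)$ for all $j>k$ with
$\pi_j(y)\notin D_j$.
\end{quote}

Choosing $R_n,\dots,R_1$ small, in this order, we obtain arbitrarily
small polydiscs $\Delta_k=\{|z_j|\le R_j,\ j\le k\}\subset\C^k$ such
that Lemma \ref{tower} holds near them and $D_k\cap\Delta_k$ misses the
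face $|z_k|=R_k$. The fibers of $D_k\cap\Delta_k\to\Delta_{k-1}$ are
then compact analytic subsets of an open disc, and so are finite.

\subsection{The Set $K$}

For real $\epsilon$ with $0<|\epsilon|<R_1$, put $K_1=\{\epsilon\}$ and
$$K_k=\{(w,t\zeta)\mid w\in K_{k-1},\ 0\le t\le1,\
\zeta=0\text{ or }(w,\zeta)\in D_k\cap\Delta_k\}.$$
So the fiber of $K_k$ over $w\in K_{k-1}$ is the star joining $0$ to
the points of $D_k$ above $w$. Let $K=K(\epsilon)=K_n$.

\begin{lemma}\label{spine}
The set $K(\epsilon)$ is compact and subanalytic, and it shrinks to $0$
as $\epsilon\to0$. For all $S\in\cS$, we have
$\dim_\R K\cap S\le\dim_\C S-1$.
\end{lemma}

\begin{pf}
By induction, $K_k$ is a compact subanalytic subset of the interior of
$\Delta_k$. Its dimension is at most $k-1$, because each step adds a
finite choice and one real parameter. It shrinks to $0$ by Lemma
\ref{tower}(i) and compactness.

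Let $m=\dim_\C S$ and $y\in K\cap S$. By Lemma \ref{tower}(ii), the
stratum through $\pi_k(y)$ has complex dimension at most $m$, so
$\pi_k(y)\in D_k$ for all $k>m$. Since $\epsilon\notin D_1$, this
forces $m\ge1$. It also shows that $\pi_m:K\cap S\to K_m$ has finite
fibers. Hence $\dim_\R K\cap S\le m-1$.
\end{pf}

\subsection{Squeezing a Polydisc}

Let $Q=\Delta_n\cap\{\re z_1=\epsilon\}$. Let $Y$ be an open
neighborhood of $Q$ in the hyperplane $\re z_1=\epsilon$, transverse to
$\cS$ and equipped with any control data. Call a homeomorphism of $Y$
\emph{$K$-admissible} if it is a finite composition of time-one maps of
controlled fields with compact support in $Y\setminus K$. Such
homeomorphisms form a group.

\begin{prop}\label{squeeze}
For every open $N\subset Y$ containing $K$, there is a $K$-admissible
$\Phi$ with $\Phi(Q)\subset N$.
\end{prop}

\begin{pf}
We may shrink $Y$ so that (L) holds on it. Put $Q_0=Q$ and
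$Q_k=Q\cap\pi_k^{-1}(K_k)$, so that $Q_n=K$. It suffices to move
$Q_{k-1}$ into any open $N\supset Q_k$ by an admissible $\Phi_k$.
Indeed, we can then start with $k=n$, repeat with
$\Phi_k^{-1}(N)\supset Q_{k-1}$ in place of $N$, and compose.

Write $\pi_k=(w,\zeta)$ with $\zeta=z_k$. For $k=1$ use instead
$\zeta=z_1-\epsilon\in i\R$, and ignore $w$ and $K_{k-1}$. Let
$d(y)=\dist(\pi_k(y),K_k)$. Choose $\theta>0$ with
$Q\cap\{d\le2\theta\}\subset N$, and $t_0>0$ with
$e^{-t_0}R_k<\theta$. By the definition of $K_k$, the compact set
$Q_{k-1}\cap\{d\ge\theta\}$ lies in the open set
$$O=Y\setminus(K\cup\pi_k^{-1}(D_k)).$$
Choose a controlled function $\lambda:Y\to[0,1]$, equal to $1$ near
that compact set, with compact support in $O$. By compactness, we can
choose $\eta>0$ so small that $2\eta t_0<\theta$ and every $y\in Q$
with $\dist(w(y),K_{k-1})\le\eta t_0$ satisfies
\begin{equation}\label{near}
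w(y)\in\operatorname{int}\Delta_{k-1},\qquad\text{and}\qquad
\lambda(y)=1\ \text{ if }\ d(y)\ge\theta.
\end{equation}

Lemma \ref{select} gives a controlled field $G$ on $O$ such that, on
$Q\cap O$,
$$|Gw|<\eta,\qquad|G\zeta+\zeta|<\eta,\qquad
G|z_j|<0\ \text{ where }|z_j|=R_j\ \ (j\ge k).$$
Indeed, these conditions are open and convex, and at each point the lift
(L) of $(0,-\zeta)$ satisfies them. Let $\Phi_k$ be the time-$t_0$ map
of $\lambda G$.

Consider a trajectory $y(t)$ of $\lambda G$, for $0\le t\le t_0$,
starting in $Q_{k-1}$. While it stays in $Q$, its coordinate $w$ moves
by at most $\eta t_0$, so (\ref{near}) holds and the faces with $j<k$
are not reached. On the other faces $\lambda G$ points strictly inward
or vanishes, and a trajectory through a zero is constant. So the
trajectory stays in $Q$. Integrating the inequalities for $G$, we find
that for every $t\le t_0$ the point $\pi_k(y(t_0))$ is within
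$2\eta t_0$ of
$$q(t)=\Big(w(t),\ \zeta(t)\exp\Big(-\int_t^{t_0}\lambda\Big)\Big).$$
If $\lambda=1$ along the whole trajectory, then $q(0)$ is within
$\theta$ of $(w(0),0)\in K_k$. Otherwise $d(y(t))<\theta$ for some $t$,
by (\ref{near}). Then $q(t)$ is within $\theta$ of $K_k$, because
multiplying $\zeta$ by a number in $[0,1]$ maps $K_k$ into itself and
does not increase distances. In both cases $d(y(t_0))<2\theta$, so
$y(t_0)\in N$.
\end{pf}

\section{Proofs of the Main Results}

Until Section 4.5 we are in the situation of Theorem \ref{main}. We may
assume that $n=\dim_\C X>0$ and $f(p)=0$.

\subsection{Coordinates and Control Data}

We need a real coordinate which equals $f$ near $p$ and is linear on
the levels where Section 3 will be applied. As $d_pf\ne0$, there are
holomorphic coordinates $z^0$ centered at $p$ with $d_pf=\re dz^0_1$.
We identify $\C^n$ with $\R^{2n}$, listing the real part of the first
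coordinate first.

\begin{lemma}\label{chart}
There are $a,\sigma>0$ and a neighborhood $\Omega$ of $p$ with the
following property. Let $x$ be a real chart centered at $p$, on a
subset of $\Omega$ convex in $z^0$, with
$\|\partial x/\partial z^0-I\|<\sigma$. Put $r=|x|$. Then at every
$y\ne p$ in this chart:

(i) some $v\in\tau_y$ has $dx_1(v)=1$ and $|dr(v)|<a$;

(ii) if $r\ge a|x_1|$, then $dx_1$ and $dr$ are independent on $\tau_y$.
\end{lemma}

\begin{pf}
By genericity and the compactness of Grassmannians, there is $b\ge1$
such that, for $y\ne p$ near $p$, the space $\tau_y$ contains a vector
of length at most $b$ on which $\re dz^0_1=1$. By Whitney's condition
(b), it also contains a vector $z^0/|z^0|+o(1)$. Now
$|x-z^0|\le\sigma|z^0|$. So for small $\sigma$ and $\Omega$ there are
$v,w\in\tau_y$ which satisfy, in the chart $x$,
$$v_1=1,\qquad|v|\le2b,\qquad|w-x/r|\le1/(16b).$$
Put $a=16b$. Then (i) holds. If $r\ge a|x_1|$, then $|w_1|\le1/(8b)$,
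so $w-w_1v$ is at distance less than $1$ from $x/r$. On this vector
$dx_1=0$ and $dr>0$, which proves (ii).
\end{pf}

Take coordinates $z$ close to $z^0$ as in Lemma \ref{tower}. Fix a
smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and to
$0$ on $[1/2,\infty)$. For $0<\epsilon<\delta$, define on the ball
$|z|<3\delta$
$$x_1=\re z_1+\chi(|z|/\epsilon)\,(f-\re z_1),$$
and let $x_2,\dots,x_{2n}$ be the remaining real coordinates of $z$.
Let $\mu$ be the supremum of $\|df-\re dz_1\|$ on the ball. Then
$|f-\re z_1|\le\mu|z|$, so
$$\|\partial x/\partial z-I\|\le(1+\max|\chi'|)\,\mu$$
for every $\epsilon$. We can therefore fix $z$ and $\delta$ so that $x$
is a chart satisfying Lemma \ref{chart} for every $\epsilon$, and the
ball meets only strata whose closures contain $p$. Note that $x_1=f$
near $p$, and that $x=z$ where $r\ge\epsilon/2$.

Next fix polydiscs as in Section 3.1, and $s>0$, with
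$$\{|z|\le2s\}\subset\Delta_n\subset\{|z|<\delta\}.$$
By Lemma \ref{spine}, we can fix $\epsilon<\min(s,s/a)$ so that both
sets $K^\pm=K(\pm\epsilon)$ lie in $\{|z|\le s\}$. Put
$$\alpha=s/\epsilon,\quad\beta=\delta/\epsilon,\quad
B=\{r<2\delta\},\quad
Z(c)=\{y\in B\setminus\{p\}\mid r\le c|x_1|\}.$$
Then $a<\alpha$ and $\alpha+1<\beta$.

Let $\rho=r\,\vartheta(|x_1|/r)$, where $\vartheta$ is smooth, positive
and constant near $0$, with $\vartheta(t)=t$ for $t\ge1/(2\beta)$.
Where $r<2\beta|x_1|$ we have $\rho=|x_1|$. Where $r\ge a|x_1|$, we
regard $\rho$ as a function of $(x_1,r)$, which has no critical points
by homogeneity. So $\rho$ is a stratified submersion, by Lemma
\ref{chart}. Fix control data as in Lemma \ref{data}. Since $\rho$ is
controlled, \emph{the function $x_1$ is controlled near $Z(\beta)$}.
This is the only special property of the control data that we use.

\subsection{Two Auxiliary Vector Fields}

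The field $T$ below is a first approximation to $V$. The field $E$
serves only to carry Proposition \ref{squeeze} to other levels.

\begin{lemma}\label{TE}
There are controlled fields $T$ and $E$ on $B\setminus\{p\}$ such that:

(i) $Tx_1=Ex_1=1$ on $Z(\beta)$, and $E=T$ on $Z(\alpha+1)$;

(ii) $|Tr|<(\alpha+1)\,Tx_1$ everywhere;

(iii) $\pm Tr>\alpha$ where $r=\pm\alpha x_1$, and $\pm Er>\beta$ where
$r=\pm\beta x_1$.
\end{lemma}

\begin{pf}
By Lemma \ref{chart}, the conditions on $T$ can be met at each point.
So Lemma \ref{select}, with $F=Z(\beta)$ and $h=x_1$, gives $T$. In the
same way it gives a field $E$ satisfying (iii) and $Ex_1=1$ on
$Z(\beta)$. Combine this field with $T$ by a controlled partition of
unity to obtain (i).
\end{pf}

We describe the rest of the construction for $x_1<0$. The side $x_1>0$
is treated in the same way, with time reversed and $K^+$ in place of
$K^-$. Put
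$$h_c=r+cx_1,\qquad Z^-(c)=Z(c)\cap\{-\epsilon\le x_1<0\}.$$
By (ii), the functions $h_{\alpha+1}$ and $h_\beta$ increase along $T$.
By (iii), forward trajectories of $T$ cannot leave $Z^-(\alpha)$, and
those of $E$ cannot leave the part of $Z^-(\beta)$ where $h_\beta<0$.
These trajectories reach every later level $t<0$, because
$Z^-(\beta)\cap\{x_1\le t\}$ is compact.

For $-\epsilon\le t<0$, let $Y_t=\{x_1=t,\ h_\beta<0\}$. Each $Y_t$
inherits control data. The slice $Y=Y_{-\epsilon}$ equals
$\{\re z_1=-\epsilon,\ |z|<\delta\}$, so Proposition \ref{squeeze}
applies to $K^-\subset Q\subset Y$. The flow of $E$ defines open
embeddings $e_t:Y\to Y_t$. Put $L_t=e_t(K^-)$. Since
$K^-\subset Z^-(\alpha)$, the sets $L_t$ lie in $Z^-(\alpha)$, and
their union is also the union of the forward $T$-trajectories of $K^-$.

\begin{lemma}\label{push}
Let $P$ be a compact subset of the level $x_1=t$, disjoint from $L_t$.
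There is an $L_t$-admissible homeomorphism $\Psi$ of $Y_t$, extended by
the identity to the whole level, such that $h_{\alpha+1}>0$ on
$\Psi(P)$.
\end{lemma}

\begin{pf}
Let $C=\{x_1=t,\ h_{\alpha+1}\le0\}$. Backward $T$-trajectories from
$C$ stay in $Z(\alpha+1)$, where $T=E$. They reach the level
$-\epsilon$ with $r\le s+\epsilon<2s$, hence inside $Q$. So
$C\subset e_t(Q)$. Proposition \ref{squeeze} gives a $K^-$-admissible
$\Phi$ with $\Phi(Q)\subset Y\setminus e_t^{-1}(P)$. Let
$\Psi=e_t\Phi^{-1}e_t^{-1}$, extended by the identity. Then $\Psi$ is
$L_t$-admissible, and $\Psi(P)$ misses $e_t(Q)\supset C$.
\end{pf}

\subsection{Construction of the Vector Field $V$}

We construct levels $-\epsilon=t_0<t_1<\dots$ tending to $0$, and a
field $W$ obtained by adding to $T$ one controlled term in each slab
$t_j<x_1<t_{j+1}$. Each term will annihilate $x_1$, and will have
compact support in the interior of $Z^-(\beta)$, disjoint from all the
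$L_t$.

For any such field, a trajectory which has $h_\beta>0$ follows $T$, with
$h_\beta$ increasing, for as long as $x_1<0$. It neither enters
$Z^-(\beta)$ nor tends to $p$. Consequently, each $y\in Z^-(\beta)$
flows backward within $Z^-(\beta)$ to a point $o(y)$ on the level
$-\epsilon$, and $o$ is continuous.

Suppose that $t_j$ and the terms below that level have been chosen. The
set
$$P_j=\{y\in Z^-(\beta)\mid x_1(y)=t_j,\ \
\dist(o(y),K^-)\ge1/(j+1)\}$$
is compact and disjoint from $L_{t_j}$. Lemma \ref{push} gives $\Psi$
and $m>0$ with $h_{\alpha+1}\ge m$ on $\Psi(P_j)$. Say that $\Psi$ is
obtained by applying the time-one maps of $G_1,\dots,G_l$ in turn.
Choose $\nu\in(0,|t_j|)$ so small that the flow of $T$ keeps the
supports of the $G_i$ in $\{h_\beta<0\}$ for time $\nu$. Use this flow
to extend the $G_i$ to $T$-invariant fields on
$t_j\le x_1\le t_j+\nu$, equal to zero off the moving supports. The
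term to be added is
$$\sum_{i=1}^l b_i(x_1)\,G_i,$$
where the $b_i$ are smooth functions of integral $1$, supported in
successive disjoint subintervals of $(t_j,t_j+\nu)$.

Each $G_i$ commutes with $T$. So, after the level $t_j+\nu$, the new
trajectory of $y\in P_j$ coincides with the $T$-trajectory of
$\Psi(y)$. Along the latter, $r\ge h_{\alpha+1}\ge m$ while $x_1<0$,
so it lies outside $Z^-(\beta)$ once $x_1>-m/\beta$. Choose $t_{j+1}$
with
$$\max(t_j+\nu,\ t_j/2,\ -m/\beta)<t_{j+1}<0.$$
The later terms then do not affect these trajectories. Thus
\begin{equation}\label{escape}
\text{no trajectory of $W$ through $P_j$ tends to $p$.}
\end{equation}

Carry out this construction for all $j$, and on both sides of $x_1=0$.
The supports of the added terms accumulate only at $p$. So $W$ is a
controlled field on $B\setminus\{p\}$, and $Wx_1=Tx_1>0$. Choose
$\epsilon'\in(0,\epsilon)$ so small that $x_1=f$ on
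$$\cU=\{|x_1|<\epsilon',\ r<(\alpha+1)\epsilon'\}.$$
With $\rho=\rho_{\{p\}}$, define
$$V_p=0,\qquad V=\frac{\rho}{\sqrt{1+(W\rho)^2}}\;W
\quad\text{on }\cU\setminus\{p\}.$$
The coefficient of $W$ is a positive controlled function. Hence, on
$\cU\setminus\{p\}$, the field $V$ is controlled and has the same
oriented trajectories as $W$. It satisfies $Vf>0$ and $|V\rho|<\rho$
there. So $V$ is $\nabla f$-like on $\cU$.

\subsection{Identification of the Sets $M^\pm_V(p)$}

\begin{prop}\label{identify}
We have $M^-_V(p)=\{p\}\cup\bigcup_{-\epsilon'<t<0}L_t$.
\end{prop}

\begin{pf}
Along the sets $L_t$ we have $W=T$ and $r\le\alpha|t|$. So a point of
$L_t$ with $t>-\epsilon'$ flows to $p$ within $\cU$. For $V$ this takes
infinite time, as $|V\rho|<\rho$.

Conversely, let $y\in M^-_V(p)\setminus\{p\}$. Then $x_1(y)<0$, and
$y\in Z^-(\beta)$ by the observation made at the start of Section 4.3.
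If $o(y)\notin K^-$, the trajectory of $y$ passes through $P_j$ for
large $j$, contrary to (\ref{escape}). So $o(y)\in K^-$, and
$y\in L_{x_1(y)}$.
\end{pf}

\noindent{\bf Proof of Theorem \ref{main}:}
A compact subanalytic set has a finite triangulation, compatible with
finitely many given subanalytic subsets, whose open simplices are
analytically embedded submanifolds \cite{Hi}. Triangulate $K^-$ in this
way, compatibly with $\cS$, and order its open simplices $\Sigma$ by
dimension.

The map $(y,t)\mapsto e_t(y)$ is an open embedding of
$Y\times(-\epsilon',0)$ in $X$. It preserves the strata and is a
diffeomorphism onto its image on each of them. Take as cells of
$M^-_V(p)$ the point $p$, followed by the images of the sets
$\Sigma\times(-\epsilon',0)$. Each initial union of simplices is
compact, and $r\le\alpha|t|$ on $L_t$. So each initial union of cells
is closed in $\cU$, which proves (i). The cells are unions of
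trajectories, which proves (ii). The descending links are the sets
$L_t$ with $-\epsilon'<t<0$, and they meet the cells in the sets
$e_t(\Sigma)$, which proves (iii). Finally, if $\Sigma\subset S$, its
cell has dimension $\dim\Sigma+1\le\dim_\C S$ by Lemma \ref{spine},
which proves (iv). The same argument, with time reversed, applies to
$M^+_V(p)$.
\hfill$\Box$

\subsection{Other Morse Points}

This section is needed only for Theorem \ref{general}. It follows the
product argument of \cite[\S4.1]{Gr2}, and quotes the isotopy theorem
\cite[Theorem 3.1]{Gr1} (see \cite[Remark 2.6]{Gr2} for its adaptation
to the present definition of control data):

\begin{quote}
Let $D$ be a closed ball of full dimension in a stratum $S$ of a
Whitney stratified manifold, and let $c_0$ be a point of its interior
$D^\circ$. Near $D$, let $\Pi$ be a submersive retraction to $S$, and
let $g$ be a smooth function which vanishes on $S$ and has generic
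differential along $D$. Then some open set $O$ with $O\cap S=D^\circ$
has control data for which $\Pi$ is controlled and $g$ is controlled
off $S$, together with a homeomorphism
$\phi:(O\cap\Pi^{-1}(c_0))\times D^\circ\to O$ satisfying
$\Pi\phi(y,c)=c$ and $g\phi(y,c)=g(y)$. The map $\phi$ takes strata
diffeomorphically to strata and respects the control data near each of
them.
\end{quote}

\noindent{\bf Proof of Theorem \ref{general}:}
We may assume that $f(p)=0$. Choose holomorphic coordinates $(z,u)$ at
$p$ with $A=\{z=0\}$, and let $N=\{u=0\}$. Suppose first that $A$ is
not open. Genericity is an open condition. So we can choose $z$ so that
Lemma \ref{tower} holds on $N$ and the segment from $\re dz_1$ to
$d_pf$ consists of generic covectors. Apply the isotopy theorem to the
stratum $A\times\R$ of $X\times\R$, with
$$\Pi=(u,t),\qquad g=(1-t)\re z_1+t\,(f(z,u)-f(0,u)),\qquad c_0=(p,0),$$
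and with $D$ a thin ball around $\{p\}\times[0,1]$. Restricting to
$t=1$ identifies a neighborhood of $p$, with its control data, with a
product $N_1\times A_1$ of neighborhoods of $p$ in $N$ and $A$. Under
this identification $f=\re z_1+f|_A$, and $\re z_1$ is controlled on
$N_1\setminus\{p\}$.

For the function $\re z_1$ on $N_1$, we can take $x=z$ and $\delta$
arbitrarily small in Section 4.1. So Sections 4.2--4.4 apply with these
control data, and give a field $V_1$ after shrinking $N_1$. If $A$ is
open, simply put $N_1=\{p\}$ and $V_1=0$. Take $A_1$ to be a ball in
Morse coordinates for $f|_A$, and let $V_2$ be the Euclidean gradient
there. Then $V=(V_1,V_2)$ is $\nabla f$-like, and
$$M^\pm_V(p)=M^\pm_{V_1}(p)\times M^\pm_{V_2}(p).$$
Each factor is an open cone over a finite simplicial complex, possibly
empty, and $f$ is the sum of the two cone parameters. The products of
cells are therefore invariant open balls, and their nonempty
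intersections with the levels of $f$ are open balls too. Ordering them
lexicographically gives (i)--(iii). The dimension bounds follow from
$\dim_\C(S\cap N)=\dim_\C S-\dim_\C A$ and
$\dim_\R M^\pm_{V_2}(p)=\dim_\C A\mp i$.
\hfill$\Box$

\begin{thebibliography}{Gr2}

\bibitem[CM]{CM} C.-H. Cho and G. Marelli, \emph{Gradient-like vector
fields on a complex analytic variety}, arXiv:0908.1862.

\bibitem[dP]{dP} A. du Plessis, \emph{Continuous controlled vector
fields}, in Singularity Theory (Liverpool, 1996), London Math. Soc.
Lecture Note Ser. 263 (1999), 189--197.

\bibitem[GM]{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse
Theory}, Springer, 1988.

\bibitem[Gr1]{Gr1} M. Grinberg, \emph{Gradient-like flows and
self-indexing in stratified Morse theory}, Topology 44 (2005),
175--202; arXiv:math/0006163.

\bibitem[Gr2]{Gr2} M. Grinberg, \emph{Dimensions of the ascending and
descending sets in complex stratified Morse theory}, arXiv:1005.4488.

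\bibitem[Hi]{Hi} H. Hironaka, \emph{Triangulations of algebraic sets},
Proc. Sympos. Pure Math. 29 (1975), 165--185.

\bibitem[LM]{LM} L\^e D\~ung Tr\'ang and A. Menegon Neto,
\emph{Vanishing polyhedron and collapsing map}, arXiv:1511.06812.

\bibitem[Ma]{Ma} J. Mather, \emph{Notes on topological stability},
Bull. Amer. Math. Soc. 49 (2012), 475--506.

\end{thebibliography}

\end{document}
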